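\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\renewcommand{\part}[1]{\vspace{2em}\stepcounter{part}\begin{center}{\large\scshape Part~\Roman{part}: #1}\end{center}\vspace{0.5em}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Gr}{\mathit{Gr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
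\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sign alternation for K-classes of matroids]{Dilworth truncation and sign alternation for K-classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berget and Fink conjectured that the K-class of every matroid has a Schubert expansion with alternating signs. For matroids realizable over $\C$, this is a case of Brion's positivity theorem. We prove the non-equivariant conjecture, without assuming realizability, for all matroids of rank at most three, all but finitely many connected matroids of rank four, all sparse paving matroids, paving matroids of rank $r$ on at least $3r-3$ elements, and all finite projective geometries.

The coefficients are bounded below by intersection numbers attached to the flag formed by a matroid and its diagonal Dilworth truncation. The difference is controlled by transversality and Kawamata--Viehweg vanishing.
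\end{abstract}

\maketitle

\section*{Introduction}

An $r$-dimensional subspace $L\subset\C^n$ determines a torus orbit closure in the Grassmannian $\Gr(r,n)$. The class of this subvariety in K-theory depends only on the matroid of $L$, and the formula which shows this defines a class $y(M)\in K(\Gr(r,n))$ for every matroid $M$ of rank $r$ on $n$ elements \cite{speyer,FS}. Let $c(M)$ be the number of connected components of $M$, and let $\Omega_\lambda$ be the Schubert variety of dimension $|\lambda|$ indexed by a partition $\lambda$ in the $r\times(n-r)$ rectangle. We define integers $k_\lambda(M)$ by
\[
  y(M)=\sum_\lambda (-1)^{n-c(M)-|\lambda|}\,k_\lambda(M)\,[\cO_{\Omega_\lambda}].
\]
When $M$ comes from a subspace $L$, the orbit closure has dimension $n-c(M)$ and has rational singularities, so Brion's theorem \cite{brion} says that $k_\lambda(M)\geq 0$. Berget and Fink obtained an equivariant refinement of this from \cite{agm}, and conjectured that realizability is unnecessary \cite[\S9]{BF22}. We are concerned with the non-equivariant statement.

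\begin{conj}[Berget--Fink]
For every matroid $M$ and every $\lambda$, we have $k_\lambda(M)\geq0$.
\end{conj}

For a nonrealizable matroid there is no variety to which Brion's argument applies, and even single coefficients have proved difficult. Suppose $M$ is connected. The coefficients with $|\lambda|=n-1$ are those of the underlying cohomology class. Hamre showed they are nonnegative for sparse paving matroids \cite{hamre}, and Larson and Stapledon recently did so for all matroids \cite{LS}, using the Hodge theory developed in \cite{LP}; Li extended their theorem to flag matroids \cite{li}. The coefficient $k_{(n-r)}(M)$ is the $\omega$-invariant of \cite{FSS}, whose nonnegativity is due to Berget and Fink \cite{BF24}, with a second proof in \cite{EFL}. It is the top coefficient of Speyer's $g$-polynomial. (The remaining coefficients of that polynomial are other linear functions of $y(M)$, and Wang has shown that they are nonnegative \cite{wang}.)

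Our aim is to determine the signs of \emph{all} the coefficients, for several families in which realizability over $\C$ fails. Recall that a matroid of rank $r$ is \emph{paving} if each circuit has at least $r$ elements, and \emph{sparse paving} if its dual is also paving.

\begin{thmA}
Let $M$ be a connected matroid of rank $r$ on $n$ elements. In each of the following cases, $k_\lambda(M)\geq0$ for all $\lambda$:
\begin{enumerate}[(i)]
\item $r\leq 3$;
\item $r=4$ and $n\geq 13$;
\item $M$ is paving and at most one of its cocircuits has fewer than $r$ elements, as happens whenever $n\geq 3r-3$;
\item $M$ is sparse paving;
\item $M$ is supersolvable and $n>r(r-1)$, as happens for every projective geometry over a finite field.
\end{enumerate}
\end{thmA}

The conjecture is stable under duality and direct sums (\S\ref{ss.class}). So there are corresponding statements for corank, and connectedness may be dropped from (i). It may also be dropped from (iii) and (iv), since a disconnected paving matroid is a direct sum of uniform matroids.

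The starting point is the exceptional isomorphism of Berget, Eur, Spink, and Tseng \cite{BEST}, which turns $k_\lambda(M)$ into the integral of
\[
  G_\lambda(x_1,\ldots,x_r)\,(1+x_2)\cdots(1+x_r)
\]
over a permutohedral variety. Here $G_\lambda$ is a Grothendieck polynomial with its signs removed, and the $x_i$ are Chern roots of the dual tautological class of $M$. The first factor is a nonnegative sum of Schur polynomials, but the other $r-1$ factors can contribute negative terms (Example~\ref{ex.fano}).

We exchange these $r-1$ variables for the additional Chern roots of a larger matroid, the \emph{diagonal Dilworth truncation} of \cite{BF24}. It has $M$ as a quotient, and its rank function is
\[
  \rk_D(A)=\min_{\mathcal P}\sum_{S\in\mathcal P}\bigl(2\rk(S)-1\bigr),
\]
the minimum being over partitions of $A$ into nonempty sets. Call a nonempty set $A$ \emph{dense} if $\rk_D(A)=2\rk(A)-1$. After the exchange, the integrand is a nonnegative sum of Schubert polynomials as soon as the first row of $\lambda$ is long enough, and Li's theorem applies. The exchange also alters the integral, by terms supported on the toric boundary, and most of our work goes into showing that these have the right sign.

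\begin{thmB}
Let $M$ be a connected loopless matroid of rank $r$ on $n$ elements. Suppose that each nonempty connected flat $F$, including the ground set, either is dense or is a hyperplane with $M|F$ realizable over $\C$. Then
\[
  k_\lambda(M)\geq 0\quad\text{whenever }\lambda_1\geq r-1.
\]
If $n>r(r-1)$, all the other coefficients vanish.
\end{thmB}

We do not settle the conjecture for arbitrary matroids, nor do we treat its equivariant form. The limits of the method are described in \S\ref{s.examples}.

Part~I concerns Euler characteristics of tautological classes twisted by line bundles, and applies to any loopless matroid. In Part~II we prove Theorem~B (\S\ref{s.dilworth}) and deduce Theorem~A (\S\ref{s.families}).

\part{Twisted Euler characteristics}

\section{Background}\label{s.bg}

We refer to \cite{oxley} for matroid theory. Except where direct sums and duals are discussed in \S\ref{ss.class}, matroids are loopless. Unless otherwise stated, $M$ has rank $r\geq1$ and ground set $E$ of size $n$, with rank function $\rk$ and closure operator $\cl$. For a flat $F$, we write $c(F)=c(M|F)$.

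\subsection{The permutohedral variety}

The torus-fixed points of the permutohedral variety $X_E$ are indexed by orderings $w=(w_1,\ldots,w_n)$ of $E$. Let $T_e$, for $e\in E$, be the inverses of the standard characters of $(\C^*)^E$, and put
\[
  \omega(a,b)=\frac{T_b}{T_a-T_b},\qquad \omega(w)=\prod_{i=1}^{n-1}\omega(w_i,w_{i+1}).
\]
For an equivariant K-class $\xi$ with restrictions $\xi_w$, the localization formula reads
\begin{equation}\label{e.loc}
  (-1)^{n-1}\chi^T(X_E,\xi)=\sum_w \xi_w\,\omega(w).
\end{equation}
In particular, the sum is a Laurent polynomial.

A \emph{twist} is a function $f$ from subsets of $E$ to $\Z$ with $f(\emptyset)=0$. It determines an equivariant line bundle $\cL_f$, whose inverse has restrictions
\[
  T^f_w=\prod_{i=1}^n T_{w_i}^{\,f(\{w_1,\ldots,w_i\})-f(\{w_1,\ldots,w_{i-1}\})}.
\]
When $f$ is the rank function of a matroid, $\cL_f$ is the globally generated line bundle associated to its base polytope. We write $\epsilon$ for the twist which equals $1$ on all nonempty sets, so $T^\epsilon_w=T_{w_1}$. For $A\subset E$, the restriction of $f$ to subsets of $A$ is denoted $f|A$, and $f/A$ is the twist $B\mapsto f(A\cup B)-f(A)$ on $E\smallsetminus A$.

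The \emph{greedy basis} $(b_1,\ldots,b_r)$ of an ordering $w$ lists, in order, the elements $w_i$ which are not in the closure of their predecessors. Note that $b_1=w_1$. The tautological class $\cS_M$ of \cite{BEST} has restriction $T_{b_1}+\cdots+T_{b_r}$ at $w$. Each summand is itself the class of a line bundle, since $T_{b_k}=T^f_w$ for $f=\min(\rk,k)-\min(\rk,k-1)$. Set $t_e=T_e-1$.

\begin{definition}
For a polynomial $\Phi(x_1,\ldots,x_r)$ and a twist $f$, let
\[
  \langle\Phi;f\rangle_M=\Bigl(\sum_w \Phi(t_{b_1},\ldots,t_{b_r})\,T^f_w\,\omega(w)\Bigr)\Big|_{T=1}.
\]
\end{definition}

Regarding the $t_e$ as equivariant parameters in cohomology, the degree of a class with restrictions $\eta_w$ is
\[
  \int\eta=\Bigl(\sum_w\frac{\eta_w}{\prod_{i<n}(t_{w_i}-t_{w_{i+1}})}\Bigr)\Big|_{t=0}.
\]
Only the part of $\eta$ of degree $n-1$ contributes. The two localization formulas are related by
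\begin{equation}\label{e.exc}
  T_{w_1}\,\omega(w)=\frac{\prod_{e\in E}T_e}{\prod_{i<n}(t_{w_i}-t_{w_{i+1}})},
\end{equation}
which is the identity behind the exceptional isomorphism of \cite[Theorem~D]{BEST}.

We will often use Lagrange's identity: for $d\geq0$,
\begin{equation}\label{e.lagrange}
  \sum_{j=1}^s\frac{z_j^d}{\prod_{l\neq j}(z_j-z_l)}=h_{d-s+1}(z_1,\ldots,z_s).
\end{equation}
The right side is a complete symmetric polynomial, equal to $0$ for $d<s-1$ and to $1$ for $d=s-1$. For instance, for the rank-one matroid $U_{1,s}$ and $j\geq 1$, equations \eqref{e.exc} and \eqref{e.lagrange} give
\begin{equation}\label{e.rank1}
  \langle p;j\epsilon\rangle_{U_{1,s}}=\text{the coefficient of $x^{s-1}$ in }p(x)(1+x)^{j-1}.
\end{equation}

\subsection{Schubert and Grothendieck polynomials}\label{ss.polys}

A polynomial is \emph{Schubert positive} if it is a nonnegative linear combination of Schubert polynomials $\Sch_v$. We need the following standard facts (see \cite{macdonald}). Schur polynomials $s_\mu(x_1,\ldots,x_k)$ are Schubert polynomials, as are monomials with weakly decreasing exponents. A divided difference operator $\partial_i$ sends each Schubert polynomial to another one or to zero. The $\Sch_v$ with $v\in S_{a+1}$ are obtained from $x_1^ax_2^{a-1}\cdots x_a$ by divided differences, and they form a basis for the span of the divisors of this monomial. Finally, products of Schubert polynomials are Schubert positive, by Kleiman's theorem \cite{kleiman}.

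For a partition $\lambda$ with at most $r$ parts, let
\begin{equation}\label{e.G}
  G_\lambda(x_1,\ldots,x_r)=\partial_{w_\circ}\prod_{i=1}^r x_i^{\lambda_i+r-i}(1+x_i)^{i-1},
\end{equation}
where $w_\circ$ is the longest element of $S_r$. This is the symmetric Grothendieck polynomial with all signs made positive; equivalently, it is the generating function for set-valued tableaux of shape $\lambda$ \cite{buch,IN}. It is a nonnegative sum of Schur polynomials \cite{lenart}. The tableau formula shows that its degree in each variable is at most $\lambda_1$. Removing the entries equal to $r$ from a tableau shows that
\begin{equation}\label{e.branch}
  G_\lambda(x_1,\ldots,x_r)=\sum_\mu G_\mu(x_1,\ldots,x_{r-1})\,p_{\lambda\mu}(x_r),\qquad p_{\lambda\mu}\in\Z_{\geq0}[x].
\end{equation}

Let $\cS$ be the tautological bundle on $\Gr(r,n)$, with K-theoretic roots $\sigma_1,\ldots,\sigma_r$, and let $\Omega^\lambda$ be the opposite Schubert variety, of codimension $|\lambda|$. Then
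\begin{equation}\label{e.O}
  [\cO_{\Omega^\lambda}]=(-1)^{|\lambda|}G_\lambda(\sigma_1-1,\ldots,\sigma_r-1),
\end{equation}
and the right side is zero if $\lambda_1>n-r$. The classes $[\cO_{\Omega^\lambda}]\cdot[\det\cS]$ form the basis dual to the classes $[\cO_{\Omega_\lambda}]$ \cite[\S8]{buch}.

\subsection{The K-class of a matroid}\label{ss.class}

The class $y(M)$ satisfies
\[
  \chi\bigl(\Gr(r,n),\,y(M)\cdot\Psi(\cS)\bigr)=\chi\bigl(X_E,\,\Psi(\cS_M)\bigr)
\]
for every symmetric Laurent polynomial $\Psi$ in the roots \cite[\S10]{BEST}. Combining this with \eqref{e.loc}, \eqref{e.O}, and \eqref{e.exc}, we find that for \emph{connected} $M$,
\begin{equation}\label{e.k}
  k_\lambda(M)=\langle G_\lambda;\rk\rangle_M=\int G_\lambda(x_1,\ldots,x_r)\prod_{k=2}^r(1+x_k),
\end{equation}
where $x_k$ is the class with restrictions $t_{b_k}$.

The isomorphism $\Gr(r,n)\cong\Gr(n-r,n)$ takes $y(M)$ to $y(M^*)$. Also, $y(M_1\oplus M_2)$ is the pushforward of $y(M_1)\boxtimes y(M_2)$ under the direct sum embedding \cite{speyer,FS}. The image of a product of Schubert varieties under this embedding has rational singularities, so by \cite{brion} its class has alternating signs. It follows that the conjecture is preserved by duality and direct sums.

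\subsection{Flags of matroids}

Recall that $M$ is a \emph{quotient} of a matroid $N$ on $E$ if $\rk_N-\rk_M$ is weakly increasing. This relation passes to restrictions. It implies that for each ordering, the greedy basis of $M$ is contained in that of $N$.

Suppose $N$ has rank $r+m$. Keep $x_k=t_{b_k}$ for $k\leq r$, and let $x_{r+1},\ldots,x_{r+m}$ be the $t_e$ for the remaining elements $e$ of the greedy basis of $N$. Thus $x_1,\ldots,x_r$ are Chern roots of $\cS_M^\vee$, and $x_1,\ldots,x_{r+m}$ are Chern roots of $\cS_N^\vee$. The following is the only input we take from combinatorial Hodge theory.

\begin{theorem}[{Li \cite[Theorem~1.6 and Corollary~1.4]{li}}]\label{t.li}
Let $M$ be a quotient of $N$. If all descents of the permutation $v$ lie in $\{r,r+m\}$, then $\int\Sch_v(x_1,\ldots,x_{r+m})\geq0$.
\end{theorem}

The case $m=0$ is the theorem of Larson and Stapledon \cite{LS}.

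\section{Changing the twist}\label{s.twist}

Here we study how $\langle\Phi;f\rangle_M$ varies with $f$. All the calculations rest on a multiplicative version of an identity of Greene \cite{greene}; see \cite{BFLR} for identities of this kind.

\begin{lemma}\label{l.tree}
Let $\Gamma$ be an oriented tree with vertex set $E$. Then
\[
  \sum_w\omega(w)=\prod_{a\to b}\omega(a,b),
\]
where the product is over the edges of $\Gamma$, and the sum is over orderings in which $a$ precedes $b$ for each edge $a\to b$.
\end{lemma}

\begin{proof}
Assume $n>1$. Let $e$ be a leaf, and fix an ordering $v=(v_1,\ldots,v_{n-1})$ of the other vertices. Put $u_i=\omega(v_i,e)$ for $1\leq i\leq n-1$, and set $u_0=-1$ and $u_n=0$. We have
\[
  \frac{\omega(a,e)\,\omega(e,b)}{\omega(a,b)}=\omega(a,e)-\omega(b,e)
  \quad\text{and}\quad \omega(e,a)=-1-\omega(a,e).
\]
So inserting $e$ after the first $i$ entries of $v$ multiplies $\omega(v)$ by $u_i-u_{i+1}$, for $0\leq i\leq n-1$. If $v_j$ is the neighbor of $e$, the sum of these factors over $i\geq j$ is $\omega(v_j,e)$, and the sum over $i<j$ is $\omega(e,v_j)$. The lemma follows by induction on $n$.
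\end{proof}

Call a twist \emph{closed} if $f(A)=f(\cl A)$ for all $A$. We regard a closed twist as a function on flats. Given an ordered basis $b=(b_1,\ldots,b_r)$, put $F_k=\cl\{b_1,\ldots,b_k\}$ and $E_k=F_k\smallsetminus F_{k-1}$. An ordering has greedy basis $b$ exactly when each $b_k$ precedes $b_{k+1}$ and all other elements of $E_k$. These conditions form a tree. For closed $f$, Lemma~\ref{l.tree} therefore shows that $\langle\Phi;f\rangle_M$ is the value at $T=1$ of
\begin{equation}\label{e.flats}
  \sum_b\Phi(t_{b_1},\ldots,t_{b_r})\prod_{k=1}^{r-1}\omega(b_k,b_{k+1})
  \prod_{k=1}^r\Bigl(T_{b_k}^{f(F_k)-f(F_{k-1})}\prod_{e\in E_k\smallsetminus b_k}\omega(b_k,e)\Bigr).
\end{equation}

\begin{lemma}\label{l.step}
Let $f$ be a closed twist and $F$ a flat of rank $k$, with $0<k<r$. Let $f^+$ be the closed twist obtained by adding $1$ to the value at $F$. If $\Phi=\sum_j\Phi'_j(x_1,\ldots,x_k)\,\Phi''_j(x_{k+1},\ldots,x_r)$, then
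\[
  \langle\Phi;f^+\rangle_M-\langle\Phi;f\rangle_M=\sum_j\langle\Phi'_j;f|F\rangle_{M|F}\cdot\langle\Phi''_j;f/F\rangle_{M/F}.
\]
\end{lemma}

\begin{proof}
Only the terms of \eqref{e.flats} with $F_k=F$ change. Each of these changes by its own value times
\[
  T_{b_k}/T_{b_{k+1}}-1=\omega(b_k,b_{k+1})^{-1}.
\]
This cancels the factor $\omega(b_k,b_{k+1})$. For each $j$, what remains is the product of a sum over ordered bases of $M|F$ and a sum over ordered bases of $M/F$, and these are the sums \eqref{e.flats} for the two minors.
\end{proof}

\begin{lemma}\label{l.disc}
Suppose $M$ has $c\geq2$ components, and $1\leq i\leq c-1$. Let $f$ be the closed twist which equals $\rk$ on proper flats and has $f(E)=r-i$. Then $\langle\Phi;f\rangle_M=0$ for every symmetric $\Phi$.
\end{lemma}

\begin{proof}
We have $T_w^f=T_{b_r}^{-i}\prod_kT_{b_k}$. Fix an ordering of each component, and sum over the orderings of $E$ which induce these. The greedy basis is then fixed as a set, so $\Phi(t_{b_1},\ldots,t_{b_r})\prod_kT_{b_k}$ is constant.

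Let $a_j$ be the last element of the greedy basis of the $j$th component. The condition $b_r=a_j$ says that $a_l$ precedes $a_j$ for all $l\neq j$. Together with the fixed orderings, these conditions form a tree. By Lemma~\ref{l.tree}, our sum is a multiple of
\[
  \sum_{j=1}^c T_{a_j}^{-i}\prod_{l\neq j}\omega(a_l,a_j)=\sum_{j=1}^c\frac{T_{a_j}^{\,c-1-i}}{\prod_{l\neq j}(T_{a_l}-T_{a_j})}.
\]
This vanishes by \eqref{e.lagrange}, because $0\leq c-1-i<c-1$.
\end{proof}

It follows that there is some freedom in the values of a twist on disconnected flats.

\begin{corollary}\label{c.free}
Let $f'\leq f$ be closed twists with $f'(E)=f(E)$. Suppose that whenever $f'(F)<f(F)$ for a flat $F$, we have
\[
  f|F=\rk|F\quad\text{and}\quad f'(F)\geq\rk(F)-c(F)+1.
\]
Then $\langle\Phi;f\rangle_M=\langle\Phi;f'\rangle_M$ for every symmetric $\Phi$.
\end{corollary}

\begin{proof}
Pass from $f$ to $f'$ one unit at a time, treating the flats in order of decreasing rank. Just after a step at $F$, the twist still equals $\rk$ on the proper subflats of $F$, and its value at $F$ is $\rk(F)-i$ with $1\leq i\leq c(F)-1$. In Lemma~\ref{l.step} we may take each $\Phi'_j$ to be symmetric. All the factors coming from $M|F$ then vanish, by Lemma~\ref{l.disc}.
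\end{proof}

The twists to which Theorem~\ref{t.li} applies are usually not closed, so we need one more comparison.

\begin{lemma}\label{l.closure}
Let $M$ be a quotient of $N$. Put $f=\epsilon+\rk_N-\rk_M$ and $\bar f(A)=f(\cl A)$, the closure being taken in $M$. Then
\[
  \langle\Phi;\bar f\rangle_M=\sum_A\langle\Phi;f|A\rangle_{M|A},
\]
where the sum is over spanning sets $A$ of $M$ such that $f(A)=f(E)-|E\smallsetminus A|$, including $A=E$.
\end{lemma}

\begin{proof}
For a nonempty set $A$, write $J=\cl(A)\smallsetminus A$. Then
\[
  0\leq\bar f(A)-f(A)=\rk_N(A\cup J)-\rk_N(A)\leq|J|.
\]
We pass from $\bar f$ to $f$ by lowering the value on one \emph{subset} by one unit at a time, treating subsets in order of increasing size. Consider a step at $A$, and let $h$ be the twist just after it. Then $h=f$ on proper subsets of $A$, $h=\bar f$ on proper supersets of $A$, and $h(A)=\bar f(A)-i$ for some $i$ with $1\leq i\leq|J|$.

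The step affects only the concatenations $w=uv$ of an ordering $u$ of $A$ and an ordering $v$ of $E\smallsetminus A$. As in Lemma~\ref{l.step}, the factor of $\omega(w)$ joining $u$ to $v$ cancels. So the localization sum decreases by
\begin{equation}\label{e.drop}
  \sum_{u,v}\Phi(t_{b_1},\ldots,t_{b_r})\;T_u^{h|A}\,\omega(u)\;T_v^{\bar f/A}\;T_{v_1}^{\,i}\,\omega(v).
\end{equation}
The greedy basis of $uv$ and the monomial $T_v^{\bar f/A}$ depend on $v$ only through the induced ordering $v'$ of $E\smallsetminus\cl(A)$. Fix $u$ and $v'$.

Suppose first that $A$ does not span, and put $J'=J\cup\{v'_1\}$. The first entry of $v$ is some $e\in J'$. The orderings $v$ with a given first entry $e$ are those compatible with the tree made of the path $v'$ and the edges from $e$ to the other elements of $J'$. By Lemma~\ref{l.tree},
\[
  \sum_v T_{v_1}^{\,i}\,\omega(v)=\omega(v')\Bigl(\prod_{l\in J'}T_l\Bigr)\sum_{e\in J'}\frac{T_e^{\,i-1}}{\prod_{l\in J'\smallsetminus e}(T_e-T_l)}.
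\]
This is zero by \eqref{e.lagrange}, since $i-1<|J'|-1$.

If $A$ spans, the same calculation applies with $J$ in place of $J'$ and with no factor $\omega(v')$. It gives $0$ for $i<|J|$, and $\prod_{l\in J}T_l$ for $i=|J|$. A step with $i=|J|$ occurs exactly when $f(A)=f(E)-|J|$. In that case $h|A=f|A$, and the value of \eqref{e.drop} at $T=1$ is $\langle\Phi;f|A\rangle_{M|A}$. Adding up all the steps proves the lemma.
\end{proof}

\section{Positivity theorems}\label{s.pos}

We have two sources of positivity. The first is geometric, and is proved by the method of \cite{brion} and \cite{speyer}. We record it in a form which allows the twist to come from a second matroid.

\begin{proposition}\label{p.kv}
Suppose $M$ is realizable over $\C$, and let $N$ be any connected matroid on $E$. Then $\langle G_\mu;\rk_N\rangle_M\geq0$ for every partition $\mu$ with at most $r$ parts.
\end{proposition}

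\begin{proof}
A realization gives a morphism $\varphi\colon X_E\to\Gr(r,n)$ with $[\varphi^*\cS]=\cS_M$ \cite{BEST}. If $\mu_1>n-r$, the number in question is zero. Otherwise, by \eqref{e.loc} and \eqref{e.O}, it equals
\[
  (-1)^d\,\chi\bigl(X_E,\,\varphi^*[\cO_{\Omega^\mu}]\cdot[\cL^{-1}]\bigr),
\]
where $d=n-1-|\mu|$ and $\cL=\cL_{\rk_N}$.

Let $\widetilde\Omega$ be a desingularization of a general translate of $\Omega^\mu$. By Kleiman's theorem \cite{kleiman}, the fiber product $Z=X_E\times_{\Gr(r,n)}\widetilde\Omega$ is empty or smooth of pure dimension $d$. In particular, the two maps to the Grassmannian are Tor-independent. Since Schubert varieties have rational singularities, the Euler characteristic above equals $\chi(Z,\cL^{-1})$.

Apply Kleiman's theorem also to the toric boundary of $X_E$ and to the exceptional locus of $\widetilde\Omega$. This shows that a dense open subset of $Z$ embeds in the open torus of $X_E$. The bundle $\cL$ is globally generated. Because $N$ is connected, its base polytope has dimension $n-1$, so the morphism defined by $\cL$ is quasi-finite on the torus. Hence $\cL$ is nef and big on each component of $Z$. By Kawamata--Viehweg vanishing \cite[Theorem~4.3.1]{lazarsfeld}, we have $(-1)^d\chi(Z,\cL^{-1})=\dim H^d(Z,\cL^{-1})$.
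\end{proof}

Taking $N=M$ recovers the conjecture for connected matroids realizable over $\C$.

The second source of positivity makes no assumption of realizability. It depends on a property of Grothendieck polynomials with a long first row.

\begin{lemma}\label{l.row}
Let $\lambda$ have at most $r$ parts, and suppose $\lambda_1\geq m\geq 0$. Then
\[
  G_\lambda(x_1,\ldots,x_r)\prod_{j=1}^m(1+x_{r+j})
\]
is Schubert positive.
\end{lemma}

\begin{proof}
Put $a=\lambda_1+r-1$ and $\bar\lambda=(\lambda_2,\ldots,\lambda_r)$, and let
\[
  Q(x_1,\ldots,x_{r+m-1})=G_{\bar\lambda}(x_1,\ldots,x_{r-1})\prod_{i=1}^{r+m-1}(1+x_i).
\]
This is a product of two nonnegative sums of Schur polynomials, so it is Schubert positive. For $i\leq r-1$, its degree in $x_i$ is at most $\lambda_1+1\leq a+1-i$. For $r\leq i\leq r+m-1$, its degree in $x_i$ is $1$, which is at most $a+1-i$ because $m\leq\lambda_1$. So every monomial of $Q$ divides $x_1^ax_2^{a-1}\cdots x_a$, and $Q$ is a nonnegative combination of the $\Sch_v$ with $v\in S_{a+1}$.

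For such $v$, the polynomial $x_1^a\,\Sch_v(x_2,x_3,\ldots)$ is obtained from the monomial $x_1^ax_2^ax_3^{a-1}\cdots x_{a+1}$ by operators $\partial_i$ with $i\geq2$. It is therefore a Schubert polynomial. So $x_1^a\,Q(x_2,\ldots,x_{r+m})$ is Schubert positive.

In \eqref{e.G}, factor $\partial_{w_\circ}$ as $\partial_{r-1}\cdots\partial_1$ times the corresponding operator in the variables $x_2,\ldots,x_r$. This gives
\[
  G_\lambda(x_1,\ldots,x_r)\prod_{j=1}^m(1+x_{r+j})=\partial_{r-1}\cdots\partial_1\bigl(x_1^a\,Q(x_2,\ldots,x_{r+m})\bigr),
\]
and the lemma follows.
\end{proof}

\begin{theorem}\label{t.lift}
Let $M$ be a quotient of a matroid $N$ of rank $r+m$. Let $\bar f$ be the closed twist given on the nonempty flats of $M$ by
\[
  \bar f(F)=1+\rk_N(F)-\rk_M(F).
\]
If $\lambda$ has at most $r$ parts and $\lambda_1\geq m$, then $\langle G_\lambda;\bar f\rangle_M\geq0$.
\end{theorem}

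\begin{proof}
Let $f=\epsilon+\rk_N-\rk_M$. In the notation of Theorem~\ref{t.li}, we have $T_w^f=T_{w_1}\prod_{j=1}^m(1+x_{r+j})$. So by \eqref{e.exc},
\[
  \langle G_\lambda;f\rangle_M=\int G_\lambda(x_1,\ldots,x_r)\prod_{j=1}^m(1+x_{r+j}).
\]
The integrand is Schubert positive by Lemma~\ref{l.row}. It is symmetric in each of the two blocks of variables, so only permutations with descents in $\{r,r+m\}$ occur in its expansion. Theorem~\ref{t.li} gives $\langle G_\lambda;f\rangle_M\geq0$.

If $A$ spans $M$, then $M|A$ is a quotient of $N|A$, it has rank $r$, and the two ranks differ by at most $m$. So the same argument gives $\langle G_\lambda;f|A\rangle_{M|A}\geq0$. Now apply Lemma~\ref{l.closure}.
\end{proof}

\part{Signs of the Schubert coefficients}

\section{The diagonal Dilworth truncation}\label{s.dilworth}

The function $\rk_D$ defined in the introduction is the rank function of a matroid $D$ on $E$. It is the matroid induced by the submodular function $2\rk-1$, and is denoted $D(M,M)$ in \cite[Definition~4.1]{BF24}.

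\begin{lemma}\label{l.D}
The matroid $M$ is a quotient of $D$. If $F$ is a nonempty flat and every component of $M|F$ is dense, then $\rk_D(F)=2\rk(F)-c(F)$.
\end{lemma}

\begin{proof}
For the first claim, we must show that $\rk_D(A\cup e)>\rk_D(A)$ when $e\notin\cl(A)$. Take a minimizing partition of $A\cup e$, and remove $e$ from its part. Either that part disappears or its rank drops, and in both cases the sum decreases.

For the second, splitting a part along the components of $M|F$ preserves the sum of the ranks, so it cannot increase $\sum(2\rk(S)-1)$. Thus $\rk_D(F)$ is the sum of the values of $\rk_D$ on the components.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\lambda_1\leq r-2$, the integrand in \eqref{e.k} has degree at most $r\lambda_1+r-1\leq r(r-1)-1$. When $n>r(r-1)$, this is less than $n-1$, so $k_\lambda(M)=0$. This proves the last assertion.

Now assume $\lambda_1\geq r-1$. Let $\bar f$ be the closed twist with
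\[
  \bar f(F)=1+\rk_D(F)-\rk(F)
\]
on nonempty flats. By Lemma~\ref{l.D} it is weakly increasing, and we have $1\leq\bar f(F)\leq\rk(F)$.

Call a hyperplane \emph{exceptional} if it is connected and not dense. The components of a disconnected flat are connected flats of rank at most $r-2$, so they are dense by hypothesis. Lemma~\ref{l.D} then gives
\begin{equation}\label{e.fbar}
  \bar f(F)=\rk(F)-c(F)+1
\end{equation}
for each nonempty flat other than an exceptional hyperplane.

Let $f_1$ be the closed twist which agrees with $\bar f$ on exceptional hyperplanes and with $\rk$ on all other flats. We will show that
\begin{equation}\label{e.chain}
  k_\lambda(M)=\langle G_\lambda;\rk\rangle_M\;\geq\;\langle G_\lambda;f_1\rangle_M\;=\;\langle G_\lambda;\bar f\rangle_M\;\geq\;0.
\end{equation}

The last inequality is Theorem~\ref{t.lift}, since $D$ has rank $r+(r-1)$. The equality before it follows from Corollary~\ref{c.free}. Indeed, by \eqref{e.fbar} the twists $f_1$ and $\bar f$ differ only at disconnected flats, and by the permitted amounts. These flats are proper, so they contain no exceptional hyperplane.

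It remains to prove the first inequality. Pass from $\rk$ to $f_1$ one unit at a time, and consider the step which lowers the value at an exceptional hyperplane $H$ to $j$. Here $\bar f(H)\leq j\leq r-2$. Let $h$ be the closed twist for $M|H$ which equals $\rk$ on proper flats and has $h(H)=j$. By Lemma~\ref{l.step} and \eqref{e.branch}, the step decreases $\langle G_\lambda;\,\cdot\,\rangle_M$ by
\begin{equation}\label{e.hyp}
  \sum_\mu\langle G_\mu;h\rangle_{M|H}\cdot\langle p_{\lambda\mu};(r-j)\epsilon\rangle_{M/H}.
\end{equation}
The second factors are nonnegative by \eqref{e.rank1}, as $M/H$ is loopless of rank one.

For the first factors, we compare $h$ with the twist $\min(\rk,j)$. The two differ only at flats $F\subsetneq H$ with $\rk(F)>j$. At such a flat,
\[
  j\geq\bar f(H)\geq\bar f(F)=\rk(F)-c(F)+1.
\]
So Corollary~\ref{c.free}, applied to $M|H$, gives
\[
  \langle G_\mu;h\rangle_{M|H}=\langle G_\mu;\min(\rk,j)\rangle_{M|H}.
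\]
Now $\min(\rk,j)$ is the rank function of the truncation of $M|H$ to rank $j\geq1$, which is connected because $M|H$ is. By hypothesis, $M|H$ is realizable over $\C$. So this number is nonnegative, by Proposition~\ref{p.kv}. Thus \eqref{e.hyp} is nonnegative, and \eqref{e.chain} is proved.
\end{proof}

\section{Families of matroids}\label{s.families}

To deduce Theorem~A, we check the hypothesis of Theorem~B in each family. For paving matroids, we also need an argument for partitions with a short first row.

\subsection{Paving matroids}

Let $M$ be paving of rank $r\geq3$. Every set of fewer than $r$ elements is independent, so each flat of rank at most $r-2$ is independent, and the restriction of $M$ to a hyperplane is uniform.

\begin{lemma}\label{l.pav-dense}
If $M$ is connected and $n\geq2r-1$, then $M$ satisfies the hypothesis of Theorem~B.
\end{lemma}

\begin{proof}
The proper nonempty connected flats are single elements, which are dense, and hyperplanes, which are realizable over $\C$. So we need only show that $E$ is dense. Consider a partition of $E$. A part of rank $r$ contributes $2r-1$ to the sum defining $\rk_D$. A part of rank $r-1$ contributes $2r-3$. Its complement has at least two elements, since $M$ has no coloops, and these contribute at least $2$, since $M$ is simple. If all parts have smaller rank, they are independent, and the sum is at least $n\geq2r-1$.
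\end{proof}

The next lemma says that a hyperplane with large complement may be relaxed, in the sense of \cite{ferroni-schroter}, without affecting coefficients with a short first row.

\begin{lemma}\label{l.relax}
Let $M$ and $M'$ be paving matroids of rank $r\geq 3$ on $E$, having the same cocircuits of size at most $\lambda_1+1$. Then $\langle G_\lambda;\rk_M\rangle_M=\langle G_\lambda;\rk_{M'}\rangle_{M'}$.
\end{lemma}

\begin{proof}
In \eqref{e.flats}, the sequence $(b_1,\ldots,b_{r-1})$ runs over all sequences of distinct elements, and $E_k=\{b_k\}$ for $k\leq r-2$. Fix such a sequence. Let $H$ be the hyperplane it spans, and put $C=E\smallsetminus H$ and $a=b_{r-1}$. The polynomial
\[
  p(z)=z\,G_\lambda(t_{b_1},\ldots,t_{b_{r-1}},z-1)
\]
has degree at most $\lambda_1+1$. Apart from factors which do not depend on the matroid, the sum over $b_r$ is
\[
  \prod_{e\in H\smallsetminus\{b_1,\ldots,b_{r-1}\}}\omega(a,e)\cdot\prod_{e\in C}T_e\cdot
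  \sum_{b\in C}\frac{p(T_b)}{(T_a-T_b)\prod_{e\in C\smallsetminus b}(T_b-T_e)}.
\]
If $|C|\geq\lambda_1+2$, the last sum is the partial fraction expansion of $p(T_a)/\prod_{e\in C}(T_a-T_e)$. The whole expression is then
\[
  p(T_a)\prod_{e\in E\smallsetminus\{b_1,\ldots,b_{r-1}\}}\omega(a,e),
\]
which does not involve $H$. If $|C|\leq\lambda_1+1$ for either matroid, then the sequence spans the same hyperplane in both. So each sequence makes the same contribution for $M$ and for $M'$.
\end{proof}

\begin{proof}[Proof of Theorem A(iii) and (iv)]
Matroids of rank at most two are realizable over $\C$, so assume $r\geq3$. In (iii), $M$ has at least two cocircuits, so one of them has at least $r$ elements. The complementary hyperplane has at least $r-1$ elements, so $n\geq2r-1$. By Lemma~\ref{l.pav-dense} and Theorem~B, we have $k_\lambda(M)\geq0$ when $\lambda_1\geq r-1$.

Suppose $\lambda_1\leq r-2$. If $M$ has a cocircuit $C$ with $|C|<r$, let $M'$ be the matroid of $n$ vectors in $\C^r$ which are general, subject to the condition that those indexed by $E\smallsetminus C$ lie in a hyperplane. If there is no such cocircuit, let $M'=U_{r,n}$. Every basis of $M$ is a basis of $M'$, so $M'$ is connected. It is paving, and its cocircuits other than $C$ have $n-r+1\geq r$ elements. By Lemma~\ref{l.relax} and Proposition~\ref{p.kv},
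\[
  k_\lambda(M)=k_\lambda(M')\geq0.
\]

Two hyperplanes of a paving matroid share at most $r-2$ elements. If both complements have at most $r-1$ elements, it follows that $n\leq 3r-4$. So the condition in (iii) holds when $n\geq3r-3$.

For (iv), duality lets us assume $n\geq2r$. Every cocircuit then has at least $n-r\geq r$ elements, and (iii) applies.
\end{proof}

\subsection{Matroids of low rank}

\begin{lemma}\label{l.low}
A connected matroid of rank at most two is dense. A connected matroid of rank three or four is dense or is realizable over $\C$.
\end{lemma}

\begin{proof}
Suppose $M$ is connected and not dense. Choose a partition of $E$ into $s$ parts with $\sum(2\rk(S)-1)\leq2r-2$. Then $s\geq2$, so connectedness gives $\sum\rk(S)\geq r+1$. It follows that $4\leq s\leq 2r-2$. In particular, $r\geq3$.

If $r=3$, there are four parts, all of rank one. If $r=4$, either there are at most six parts, all of rank one, or there are three parts of rank one and one of rank two. When all parts have rank one, the simplification $M_0$ of $M$ has corank at most two, so it is realizable over $\C$.

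In the remaining case, $M_0$ consists of a line $\ell$ and at most three other points. The contraction $M_0/\ell$ has rank two and has no loops or coloops, so it is $U_{2,3}$. The three points are therefore in series in $M_0$. So $M_0$ is obtained from a matroid of rank two by series extensions, and again it is realizable over $\C$.
\end{proof}

\begin{proof}[Proof of Theorem A(i) and (ii)]
By Proposition~\ref{p.kv}, we may assume $M$ is not realizable over $\C$. Then $r$ is $3$ or $4$. By Lemma~\ref{l.low}, the ground set is dense, the connected flats of rank at most two are dense, and each connected hyperplane is dense or realizable. So Theorem~B applies. It gives the result for $r=4$ and $n\geq13$, and for $r=3$ and $n\geq7$.

Suppose $r=3$ and $n\leq6$. Since $M$ is not realizable, its simplification has corank at least three. So $M$ is simple and $n=6=3r-3$, and this case is covered by (iii).
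\end{proof}

\subsection{Supersolvable matroids}

Say that a matroid is \emph{linked} if any two of its elements are joined by a chain of circuits, each having at most three elements and meeting the next.

\begin{lemma}\label{l.linked}
A linked matroid is dense. A connected supersolvable matroid is linked.
\end{lemma}

\begin{proof}
Among the partitions of $E$ which compute $\rk_D(E)$, choose one with the fewest parts. Suppose a circuit meets exactly $s$ parts, where $s$ is $2$ or $3$. The rank of the union of these parts is less than the sum of their ranks. Merging them therefore changes $\sum(2\rk(S)-1)$ by at most $-2+(s-1)\leq0$, contrary to our choice. So each circuit with at most three elements lies in a single part. If the matroid is linked, there is only one part.

For the second claim we use induction on the rank, the case of rank one being clear. Restrictions of a supersolvable matroid to its flats are supersolvable \cite{stanley}. Let $H$ be a modular hyperplane. Any two elements outside $H$ are parallel, or lie in a three-element circuit together with an element of $H$. Each component $K$ of $M|H$ is linked, by induction. So it is enough to see that $K$ meets one of these three-element circuits. If it did not, then for any $a\notin H$, the set $E\smallsetminus K$ would lie in the closure of $(H\smallsetminus K)\cup a$. This would give $\rk(K)+\rk(E\smallsetminus K)\leq r$, contradicting connectedness.
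\end{proof}

\begin{proof}[Proof of Theorem A(v)]
By Lemma~\ref{l.linked}, every nonempty connected flat is dense, so Theorem~B applies. A projective geometry of rank $r$ over a finite field is supersolvable, and has at least $2^r-1>r(r-1)$ points.
\end{proof}

\section{Examples}\label{s.examples}

\begin{example}\label{ex.fano}
Let $M$ be simple of rank three, and suppose $a_1+a_2+a_3=n-1$. Put $\delta=1$ if $a_1=0$, and $\delta=0$ otherwise. Taking $f=\epsilon$ in \eqref{e.flats}, and summing over $b_3$, $b_2$, and $b_1$ in turn, one finds
\[
  \int x_1^{a_1}x_2^{a_2}x_3^{a_3}=(1-n\delta)-\sum_{|\ell|>a_1+a_2}(1-|\ell|\,\delta),
\]
where the sum is over lines $\ell$ of $M$.

For the Fano plane and $\lambda=(4)$, we have $G_{(4)}=s_{4}+s_{41}+s_{411}$, and \eqref{e.k} becomes
\[
  k_{(4)}=\int s_{411}+\int s_{41}\cdot(x_2+x_3)+\int s_4\cdot x_2x_3=3-1+1=3.
\]
This is the $\omega$-invariant of the Fano plane. The negative middle term shows that the integrand in \eqref{e.k} cannot be treated one term at a time.
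\end{example}

\begin{example}
Theorem~A covers the non-Pappus matroid and all finite projective planes, Desarguesian or not, by (i). It covers the V\'amos matroid by (iv), and the matroid of the Steiner system $S(5,8,24)$ by (iii).

Theorem~B also applies to any simple matroid whose lines all have at least three points, such as an affine geometry over a finite field with more than two elements. All flats of such a matroid are linked. A flat of rank $k+1$ has more than twice as many points as any of its hyperplanes, so $n\geq2^r-1>r(r-1)$, and the conjecture holds in full.
\end{example}

\begin{example}\label{ex.sharp}
The hypothesis $\lambda_1\geq m$ cannot be omitted from Lemma~\ref{l.row}. For $r=m=2$ and $\lambda=(1)$, the quadratic part of $G_{(1)}(x_1,x_2)(1+x_3)(1+x_4)$ is
\[
  x_1x_2+(x_1+x_2)(x_3+x_4)=\Sch_{13254}-\Sch_{1423}.
\]
\end{example}

\begin{remark}
Two obstacles separate Theorem~B from the full conjecture. The first is the range $\lambda_1\leq r-2$ when $n\leq r(r-1)$. Example~\ref{ex.sharp} shows that Schubert positivity is not available there. In rank four this is the only gap, and the coefficients left open are those with $\lambda_1\leq2$ and $8\leq n\leq12$.

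The second is the presence of connected flats which are not dense, other than realizable hyperplanes. Lemma~\ref{l.step} still computes the effect of lowering the twist at such a flat, if it is proper. However, the twists which then arise on the minors need not be of either kind treated in \S\ref{s.pos}.
\end{remark}

\end{document}
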